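# A short proof of well-posedness for stationary and traveling viscous surface waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stevenson and Tice proved that the stationary and slowly traveling wave problems for the three-dimensional free boundary Navier–Stokes equations are well-posed for small data. We give a short, self-contained proof of their full theorem, in the same spaces. The linear theory reduces to one energy estimate for a system of ordinary differential equations. The proof also covers any bounded range of wave speeds, and it gives strong solutions for $s\ge2$ in place of $s>1+3/r$.

## 1. The theorem

### The equations

Fix $b>0$. Put $I=(0,b)$ and $\Omega=\mathbb R^2\times I$, with points $(x,y)$, and write $\nabla_\parallel=(\partial_1,\partial_2)$. The fluid occupies $\Omega[\eta]=\{0<y<b+\eta(x)\}$. The wave speed, gravity, viscosity and surface tension form the parameter
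$$\lambda=(\gamma,\mathbf a)\in\Lambda=\mathbb R\times(0,\infty)^3,\qquad \mathbf a=(\mathfrak g,\mu,\kappa).$$
Given a stress $\mathcal T$ and a force $\mathcal F$, one seeks $(q,v,\eta)$ such that
$$
\begin{cases}
(v-\gamma e_1)\cdot\nabla v+\nabla(q+\mathfrak g\eta)-\mu\nabla\cdot\mathbb Dv=\mathcal F,\quad \nabla\cdot v=0&\text{in }\Omega[\eta],\\
(-q+\mu\mathbb Dv-\kappa\mathscr H(\eta))\mathcal N=\mathcal T\mathcal N,\quad v\cdot\mathcal N+\gamma\partial_1\eta=0&\text{at }y=b+\eta,\\
v=0&\text{at }y=0.
\end{cases}\tag{1}
$$
Here $(\nabla v)_{ij}=\partial_jv_i$, $\mathbb Dv=\nabla v+\nabla v^t$, $\mathcal N=(-\nabla_\parallel\eta,1)$, and $\mathscr H(\eta)=\nabla_\parallel\cdot\big((1+|\nabla_\parallel\eta|^2)^{-1/2}\nabla_\parallel\eta\big)$.

### The spaces

Fix $1<r<2$ and let $r^*=2r/(2-r)$. We use the horizontal Fourier transform $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and $\sigma(D)$ denotes the multiplier with symbol $\sigma$. Put
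$$\rho=|\xi|,\qquad \tau=(1+|\xi/2\pi|^2)^{1/2}.$$
The factor $2\pi$ serves only to match the conventions of [ST]. The Riesz transform $\mathcal R_j$ has symbol $i\xi_j/\rho$.

- $H^{t,r}$ is the Bessel potential space on $\mathbb R^2$, with norm $\|\tau(D)^tf\|_{L^r}$.
- $\tilde H^{t,r}=\{\eta\in L^{r^*}:\nabla_\parallel\eta\in H^{t-1,r}\}$ has norm $\|\nabla_\parallel\eta\|_{H^{t-1,r}}$. For $t\ge1$, Sobolev's inequality makes it a Banach space embedded in $L^{r^*}$.
- $E^m=H^m_{r,2}(\Omega)$ has norm $\sum_{|\alpha|\le m}\|\partial^\alpha f\|_{L^r(\mathbb R^2;L^2(I))}$. The space $H^m_{r,2}(\mathbb R^3)$ is defined with $\mathbb R$ in place of $I$. As usual, restrictions of $C_c^\infty(\mathbb R^3)$ functions are dense in both.

The spaces of solutions, right-hand sides and data are
$$
\mathbf X_m=E^{m+1}\times(E^{m+2})^3\times\tilde H^{m+5/2,r},\qquad
\mathbf Y_m=(E^m)^3\times(H^{m+1/2,r})^3,
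$$
$$
\mathbf W_m=H^{m+1}_{r,2}(\mathbb R^3)^{3\times3}\times H^m_{r,2}(\mathbb R^3)^3.
$$

### The flattened system

Choose a real even $\varphi\in C_c^\infty(\mathbb R^2)$ equal to $1$ near $0$, and a real $\chi\in C^\infty([0,b])$ with $\chi(0)=0$ and $\chi(b)=1$. As in [ST], put
$$
Z=\mathcal E\eta=\chi(y)e^{(y-b)\tau(D)}(1-\varphi(D))\eta+\frac yb\,\varphi(D)\eta,\qquad
\mathfrak F_\eta(x,y)=(x,y+Z).\tag{2}
$$
Let
$$
J=1+\partial_3Z,\qquad
M=\begin{pmatrix}J&0&0\\0&J&0\\-\partial_1Z&-\partial_2Z&1\end{pmatrix},\qquad
\mathcal A=J^{-1}M^t=(\nabla\mathfrak F_\eta)^{-t}.
$$
The new unknowns are $p=q\circ\mathfrak F_\eta$ and $u=M(v\circ\mathfrak F_\eta)$. Abbreviate $\tilde u=M^{-1}u$ and $\mathbb D_{\mathcal A}\tilde u=\nabla\tilde u\,\mathcal A^t+\mathcal A\,\nabla\tilde u^t$. The flattened system consists of two nonlinear equations,
$$
\begin{aligned}
M^{-t}\big[(u-\gamma Me_1)\cdot\nabla\tilde u-\mu\nabla\cdot((\mathbb D_{\mathcal A}\tilde u)M^t)\big]+\nabla(p+\mathfrak g\eta)&=JM^{-t}(\mathcal F\circ\mathfrak F_\eta)&&\text{in }\Omega,\\
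(-p+\mu\mathbb D_{\mathcal A}\tilde u-\kappa\mathscr H(\eta))M^te_3&=(\mathcal T\circ\mathfrak F_\eta)M^te_3&&\text{at }y=b,
\end{aligned}\tag{3}
$$
and three linear constraints,
$$
\nabla\cdot u=0,\qquad u|_{y=0}=0,\qquad u_3|_{y=b}+\gamma\partial_1\eta=0.\tag{4}
$$
The equations are understood almost everywhere, and boundary values are traces.

**Theorem.** *Let $1<r<2$, let $s\ge2$ be an integer, and let $\Gamma>0$. There are continuous functions $\varepsilon,\delta:(0,\infty)^3\to(0,\infty)$ for which the open sets*
$$
W=\{(\gamma,\mathbf a,\mathcal T,\mathcal F):|\gamma|<\Gamma,\ \|(\mathcal T,\mathcal F)\|_{\mathbf W_s}<\varepsilon(\mathbf a)\},\qquad
V(\mathbf a)=\{z:\|z\|_{\mathbf X_s}<\delta(\mathbf a)\}
$$
*have the following properties.*

*(i) For each point of $W$, the system (3)–(4) has exactly one solution $z=(p,u,\eta)$ in $V(\mathbf a)$. The solution map $W\to\mathbf X_s$ is continuous.*

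*(ii) The function $\gamma\mathcal R_1\eta$ lies in $L^r(\mathbb R^2)$, and the resulting map $W\to L^r(\mathbb R^2)$ is continuous.*

*If moreover $s>1+3/r$, put $\ell=s-2-\lfloor3/r\rfloor\ge0$. Then also:*

*(iii) $\mathbf X_s\hookrightarrow C_0^{\ell+2}(\overline\Omega)\times C_0^{\ell+3}(\overline\Omega)^3\times C_0^{\ell+4}(\mathbb R^2)$. For every $z\in\bigcup_{\mathbf a}V(\mathbf a)$, the map $\mathfrak F_\eta:\Omega\to\Omega[\eta]$ is a smooth diffeomorphism that extends to a $C^{\ell+4}$ diffeomorphism of the closures.*

*(iv) The solution in (i) is classical, and undoing the change of unknowns gives a classical solution of (1).*

### Previous results and what is new

Leoni and Tice [LT] constructed small viscous traveling waves for $\gamma\ne0$ in $L^2$-based spaces. They control the surface through $\gamma\mathcal R_1\eta$, and this control disappears at $\gamma=0$.

Stevenson and Tice [ST] reached $\gamma=0$ using the spaces above. Their Theorem 1 asserts (i)–(iv) for $s>1+3/r$, with $W$ some open neighborhood of $\{0\}\times(0,\infty)^3\times\{0\}$ and $V(\mathbf a)$ some open neighborhoods of $0$. It is therefore contained in the theorem above. I know of no other proof of it. Later work such as [BN, CT] treats periodic waves or nonzero speeds.

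The main contribution here is a simpler proof. The table compares it with the 85-page paper [ST], using the section numbers of the arXiv version.

| In [ST] | Here |
|---|---|
| Weak and strong $L^2$ theory, and an auxiliary curl system (§2) | One ODE estimate, using three test functions |
| A representation theorem for translation-invariant operators, and a new multiplier theorem (§3) | Not needed |
| A recursive calculus for the derivatives of the symbol (§4) | The formula for the derivative of an inverse |
| Littlewood–Paley theory and paraproducts in mixed spaces (§5) | Hölder's inequality and one explicit symbol |
| A $\gamma$-dependent change of unknown, the implicit function theorem at two regularity levels, and gluing (§7) | One contraction, uniform in $\gamma$ |

The key observation is that $\gamma$ enters the energy identity only through purely imaginary terms. The estimate is therefore uniform across $\gamma=0$. It also bounds each term of the equations separately, which makes the Marcinkiewicz multiplier condition automatic. The arbitrary speed bound $\Gamma$ and the range $s\ge2$ come at no extra cost.

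No result of [ST] is used, but several ideas come from it: the spaces, the flattening, the use of test functions for $\eta$ and $p$, the relevance of the Marcinkiewicz condition as $\gamma\to0$, and the flux identity behind (ii). Farwig and Ri [FR] used cross-sectional estimates and operator-valued multipliers to obtain $L^q(L^2)$ estimates for the Stokes system in cylinders. The representation (8) is the classical poloidal–toroidal splitting. Contracting in a weak norm on a ball of a strong norm is a standard device from quasilinear hyperbolic equations; see [M].

## 2. Multipliers, products and traces

Let $\vartheta_j=\xi_j\partial_{\xi_j}$, and let $\mathsf H,\mathsf K$ be separable complex Hilbert spaces. Call a smooth map $\sigma:\mathbb R^2\setminus\{0\}\to\mathcal L(\mathsf H,\mathsf K)$ *admissible* if
$$[\sigma]=\max_{\alpha\in\{0,1\}^2}\ \sup_{\xi\ne0}\|\vartheta^\alpha\sigma(\xi)\|<\infty.$$
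Beyond basic facts about Sobolev spaces, we quote only the following standard result.

**Marcinkiewicz–Lizorkin theorem** ([SW]; [PS, §4.3]). *If $\sigma$ is admissible and $1<r<\infty$, then $\sigma(D):L^r(\mathbb R^2;\mathsf H)\to L^r(\mathbb R^2;\mathsf K)$ is bounded with norm at most $C[\sigma]$, where $C$ is independent of $\sigma$.*

These references treat UMD spaces with property $(\alpha)$ and $R$-bounded symbols. Hilbert spaces have both properties, and between Hilbert spaces $R$-boundedness is ordinary boundedness.

A *monomial* is a function $\omega=\xi_1^{n_1}\xi_2^{n_2}\rho^a\tau^c$ with integers $n_j\ge0$ and real $a,c$. We have
$$\vartheta_j\omega=\Big(n_j+a\frac{\xi_j^2}{\rho^2}+c\frac{\xi_j^2}{4\pi^2\tau^2}\Big)\omega,$$
a linear combination of monomials, each $O(|\omega|)$. Hence $|\vartheta^\alpha\omega|\lesssim|\omega|$ for every $\alpha$. In particular, bounded monomials are admissible.

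**Lemma 1 (inversion).** *Let $L(\xi):\mathsf X\to\mathsf H$ and $B(\xi):\mathsf X\to\mathsf K$ be operators between Hilbert spaces. Suppose that each is a finite sum of terms $\omega(\xi)T$, with $\omega$ a monomial and $T$ a bounded operator independent of $\xi$. Suppose that $L(\xi)$ is invertible for $\xi\neq0$ and that every term of either sum satisfies*
$$\|\omega(\xi)T\zeta\|\le C\|L(\xi)\zeta\|\qquad(\xi\ne0,\ \zeta\in\mathsf X).$$
*Then $BL^{-1}$ is admissible, and $[BL^{-1}]$ is bounded in terms of $C$ and the list of monomials.*

*Proof.* Since $|\vartheta^\alpha\omega|\lesssim|\omega|$, the operators $(\vartheta^\alpha B)L^{-1}$ and $(\vartheta^\alpha L)L^{-1}$ are bounded uniformly in $\xi$. The rule
$$\vartheta_j(FL^{-1})=(\vartheta_jF)L^{-1}-FL^{-1}\,(\vartheta_jL)L^{-1}$$
expresses $\vartheta^\alpha(BL^{-1})$ as a finite sum of products of these operators. ∎

The coefficients in (3) will lie in the Banach sum $A^m=E^m+W^{m,\infty}(\Omega)$.

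**Lemma 2 (products).** *Let $m\ge3$ and $0\le j\le m$. Multiplication is bounded from $A^m\times E^j$ to $E^j$. The space $A^m$ is a unital Banach algebra, up to an equivalent norm, and embeds in $L^\infty$.*

*Proof.* The fundamental theorem of calculus in $y$ gives $E^1\hookrightarrow L^r_xL^\infty_y$. Applied in $x_1$ and $x_2$, it gives
$$\|f(x,\cdot)\|_{L^2(I)}\le\sum_{\alpha\in\{0,1\}^2}\int_{x+[0,1]^2}\|\partial_\parallel^\alpha f(x',\cdot)\|_{L^2(I)}\,dx'.$$
So $E^2\hookrightarrow L^\infty_xL^2_y$. Applying this to $f$ and $\partial_3f$ gives $E^3\hookrightarrow L^\infty$. By Hölder's inequality, $E^3\cdot E^0$ and $E^2\cdot E^1$ lie in $E^0$.

Now let $f\in E^m$, $g\in E^j$ and $|\alpha|+|\beta|\le j$. Then $\partial^\alpha f\in E^{m-|\alpha|}$ and $\partial^\beta g\in E^{j-|\beta|}$, and these two orders sum to at least $3$. Leibniz's rule gives $\|fg\|_{E^j}\lesssim\|f\|_{E^m}\|g\|_{E^j}$. Factors in $W^{m,\infty}$ are handled directly by Leibniz's rule. ∎

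**Lemma 3 (trace and extension).** *For $m\ge0$ the following maps are bounded:*
$$f\mapsto f|_{y=b}:E^{m+1}\to H^{m+1/2,r},\qquad
\mathcal E:\tilde H^{m+5/2,r}\to A^{m+3},\qquad
\nabla_\parallel\mathcal E:\tilde H^{m+5/2,r}\to(E^{m+2})^2.$$
*More precisely, the norm of $\eta$ controls the first summand of $\mathcal E\eta$ in $E^{m+3}$, and $\varphi(D)\eta$ in $W^{j,r^*}$ for every $j$. The function $\mathcal E\eta$ is smooth in $\Omega$, vanishes at $y=0$, and equals $\eta$ at $y=b$.*

*Proof.* Let $P(\xi,y)=\tau^{1/2}e^{\tau(y-b)}$ and $t=\tau(b-y)$. For $\alpha\in\{0,1\}^2$ we have $|\vartheta^\alpha P|\lesssim\tau^{1/2}(1+t)^2e^{-t}$, which is bounded in $L^2(I)$ uniformly in $\xi$. Thus $P$ is admissible both as a map $\mathbb C\to L^2(I)$ and as a functional on $L^2(I)$.

For the trace, integrate $\partial_y(yP\hat f)$ over $I$:
$$b\,\tau^{1/2}\hat f(\xi,b)=\int_IP\,(\hat f+y\tau\hat f+y\partial_y\hat f)\,dy.$$
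The identity $\tau=\tau^{-1}+(2\pi)^{-2}\sum_j(\xi_j/\tau)\xi_j$ gives $\|\tau(D)f\|_{E^0}\lesssim\|f\|_{E^1}$. The multiplier theorem now gives the case $m=0$. For general $m$, apply this case to horizontal derivatives.

For the extension, write
$$\tau(1-\varphi)\hat\eta=-i\sum_j\tau(1-\varphi)\rho^{-2}\xi_j\,\widehat{\partial_j\eta}.$$
The symbols on the right are admissible, so $f=(1-\varphi(D))\eta$ lies in $H^{m+5/2,r}$. Then
$$\partial_\parallel^\alpha\partial_y^j\,e^{(y-b)\tau(D)}f=P(D)\,\partial_\parallel^\alpha\tau(D)^{j-1/2}f\in E^0\qquad(|\alpha|+j\le m+3).$$
The operator $\varphi(D)$ is convolution with a Schwartz function. It therefore sends $\eta\in L^{r^*}$ into every $W^{j,r^*}$ and $W^{j,\infty}$, and $\nabla_\parallel\eta\in L^r$ into every $W^{j,r}$. This proves the bounds.

For $y<b$, the operator $e^{(y-b)\tau(D)}$ has a Schwartz convolution kernel depending smoothly on $y$. This gives interior smoothness. The boundary values are read off from (2). ∎

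## 3. The linear problem at one frequency

The linearization of the left side of (3) at $z=0$ is
$$
\mathcal L_\lambda z=\Big(\nabla(p+\mathfrak g\eta)-\mu\nabla\cdot\mathbb Du-\gamma\partial_1u,\ \ (-p+\mu\mathbb Du-\kappa\Delta_\parallel\eta)e_3\big|_{y=b}\Big).\tag{5}
$$
By Lemma 3, $\mathcal L_\lambda:\mathbf X_m\to\mathbf Y_m$ is bounded.

In this section $\xi\neq0$ is fixed, functions are complex-valued on $I$, and $\eta\in\mathbb C$. Constants are independent of $\xi$ and locally uniform in $\lambda\in\Lambda$. Write $\|f\|$ for the $L^2(I)$ norm, and put
$$|f|_m=\sum_{j\le m}\tau^{m-j}\|f^{(j)}\|.$$
We use two elementary inequalities:
$$\tau^{1/2}|f(b)|\lesssim|f|_1,\tag{6}$$
$$|\theta|_1\lesssim\|\theta'+\rho\theta\|\qquad\text{if }\theta(0)=0.\tag{7}$$
The first follows from $|f(b)|^2\le b^{-1}\|f\|^2+2\|f\|\|f'\|$. The second follows from
$$\|\theta'+\rho\theta\|^2=\|\theta'\|^2+\rho^2\|\theta\|^2+\rho|\theta(b)|^2\qquad\text{and}\qquad\|\theta\|\le b\|\theta'\|.$$

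Consider the orthonormal frame $e=(\xi_1,\xi_2,0)/\rho$, $e^\perp=(-\xi_2,\xi_1,0)/\rho$, $e_3$. The Fourier transform turns $\nabla$ into $\nabla_\xi=i\rho e+e_3\partial_y$, and $\mathbb D$ into the corresponding operator $\mathbb D_\xi$. The fields $u\in H^2(I)^3$ with $\nabla_\xi\cdot u=0$ and $u(0)=0$ are exactly
$$
u=U(\psi,w):=i\psi'e+we^\perp+\rho\psi e_3,\qquad \psi(0)=\psi'(0)=w(0)=0,\tag{8}
$$
with $\psi\in H^3(I)$ and $w\in H^2(I)$. Indeed, take $\psi=u_3/\rho$ and $w=u\cdot e^\perp$.

Let $\mathsf X$ be the space of $\zeta=(p,\psi,w,\eta)\in H^1\times H^3\times H^2\times\mathbb C$ satisfying the three conditions at $y=0$ in (8). It does not depend on $\xi$ or $\lambda$. With $u=U(\psi,w)$, define
$$L(\xi)\zeta=(f,\tau^{1/2}k,\tau^{5/2}h)\in\mathsf H:=L^2(I)^3\times\mathbb C^3\times\mathbb C,$$
where
$$
\begin{aligned}
f&=\nabla_\xi(p+\mathfrak g\eta)-\mu\nabla_\xi\cdot\mathbb D_\xi u-i\gamma\xi_1u,\\
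k&=(-p+\mu\mathbb D_\xi u)(b)\,e_3+\kappa\rho^2\eta\,e_3,\\
h&=\psi(b)+i\gamma\xi_1\eta/\rho.
\end{aligned}
$$
Thus $(f,k)$ is the transform of (5), and $h=0$ is the last constraint in (4).

**Proposition 4.** *The operator $L(\xi):\mathsf X\to\mathsf H$ is invertible, and*
$$
|p|_1+|\psi|_3+|w|_2+\rho\tau^{3/2}|\eta|+\tau^{5/2}|\gamma\xi_1\eta/\rho|\lesssim\|L(\xi)\zeta\|_{\mathsf H}.\tag{9}
$$

*Proof.* Put $R=\|L(\xi)\zeta\|_{\mathsf H}$ and $N=\tau(|\psi|_2+|w|_1)$, so that $\tau|u|_1\lesssim N$. For $v\in H^1(I)^3$ with $v(0)=0$, integration by parts gives
$$
\int_I\Big(\frac\mu2\,\mathbb D_\xi u:\overline{\mathbb D_\xi v}-i\gamma\xi_1u\cdot\bar v-p\,\overline{\nabla_\xi\cdot v}\Big)+\eta\,\beta(v)=\int_If\cdot\bar v+k\cdot\bar v(b),\tag{10}
$$
where
$$\beta(v)=i\mathfrak g\rho\int_Ie\cdot\bar v+\kappa\rho^2\bar v_3(b).$$
By (6), $|\beta(v)|\lesssim\rho\tau^{1/2}|v|_1$. On fields of the form (8),
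$$\beta(U(\psi,w))=(\mathfrak g+\kappa\rho^2)\rho\,\bar\psi(b),\qquad\text{and}\qquad \mathfrak g+\kappa\rho^2\asymp\tau^2.$$
Again by (6), the right side of (10) is $O(\tau^{-1}R|v|_1)$. Consequently
$$
\Big|\eta\,\beta(v)-\int_Ip\,\overline{\nabla_\xi\cdot v}\Big|\lesssim\tau^{-1}(N+R)|v|_1.\tag{11}
$$

*Step 1: the surface.* Take $v=U(\phi,0)$ with $\phi=(y/b)^2e^{\tau(y-b)}$. Then $\nabla_\xi\cdot v=0$, $\phi(b)=1$, and $|v|_1\lesssim|\phi|_2\lesssim\tau^{3/2}$. So (11) gives
$$\rho\tau^{3/2}|\eta|\lesssim N+R.\tag{12}$$

*Step 2: the velocity.* Computing in the frame $e,e^\perp,e_3$ gives
$$\tfrac12|\mathbb D_\xi u|^2=|\psi''+\rho^2\psi|^2+4\rho^2|\psi'|^2+|w'|^2+\rho^2|w|^2.$$
Let $\theta=\psi'+\rho\psi$. Applying (7) to $\psi$, $\psi'$ and $\theta$, we get
$$|\psi|_2\le\tau|\psi|_1+|\psi'|_1\lesssim|\theta|_1\lesssim\|\psi''+\rho^2\psi+2\rho\psi'\|\lesssim\|\mathbb D_\xi u\|.$$
Likewise $|w|_1\lesssim\|\mathbb D_\xi u\|$. This proves Korn's inequality in the form $N\lesssim\tau\|\mathbb D_\xi u\|$.

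Now take $v=u$ in (10). By the definition of $h$,
$$\eta\,\beta(u)=(\mathfrak g+\kappa\rho^2)\big(\rho\eta\bar h+i\gamma\xi_1|\eta|^2\big).$$
Both terms of (10) in which $\gamma$ appears explicitly are thus purely imaginary. Take real parts, multiply by $\tau^2$, and use (12):
$$N^2\lesssim RN+(\rho\tau^{3/2}|\eta|)(\tau^{5/2}|h|)\lesssim R(N+R).$$
Hence $N\lesssim R$, and $\rho\tau^{3/2}|\eta|\lesssim R$ by (12). By (6) we also have
$$\tau^{5/2}|\gamma\xi_1\eta/\rho|\le\tau^{5/2}(|h|+|\psi(b)|)\lesssim R+N\lesssim R.$$

*Step 3: the pressure.* Now let $\theta$ solve $\theta'+\rho\theta=p$ with $\theta(0)=0$, and take $v=\theta\,(e_3-ie)$. Then $\nabla_\xi\cdot v=p$, and $|v|_1\lesssim\|p\|$ by (7). So (11) gives
$$\|p\|^2\lesssim(\tau^{-1}R+\rho\tau^{1/2}|\eta|)\|p\|\lesssim\tau^{-1}R\|p\|.$$
Thus $\tau\|p\|\lesssim R$.

*Step 4: the top derivatives.* With $c=\mu\rho^2-i\gamma\xi_1=O(\tau^2)$, the components of $f$ are
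$$
\begin{aligned}
-i\,f\cdot e&=-\mu\psi'''+c\psi'+\rho(p+\mathfrak g\eta),\\
f\cdot e^\perp&=-\mu w''+cw,\\
f\cdot e_3&=p'+\rho(-\mu\psi''+c\psi).
\end{aligned}\tag{13}
$$
The previous steps give $\|\psi'''\|+\|w''\|+\|p'\|\lesssim R$. This completes the proof of (9).

*Step 5: existence.* Fix $f\in L^2(I)^3$. The linear system (13) can be solved for $\psi''',w'',p'$. Its solutions in $\mathsf X$ are therefore parametrized by $(p(0),\psi''(0),w'(0),\eta)\in\mathbb C^4$. The affine map from these parameters to $(k,h)\in\mathbb C^4$ is injective by (9), so it is surjective. ∎

Let $B(\xi)$ list the quantities that appear in the norm of $\mathbf X_0$:
$$
B(\xi)\zeta=\Big((\nabla_\xi^\alpha p)_{|\alpha|\le1},\ (\nabla_\xi^\alpha u)_{|\alpha|\le2},\ i\xi\,\tau^{3/2}\eta\Big).
$$
It takes values in a finite product $\mathsf K$ of copies of $L^2(I)$ and $\mathbb C$.

**Corollary 5.** *The symbol $BL^{-1}$ is admissible, locally uniformly in $\lambda$.*

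*Proof.* Insert (8) into $L$ and $B$ and expand in Cartesian components. Both become sums of terms $\omega(\xi)T$, with a list of monomials independent of $\lambda$. Since $|\xi_j|\le\rho\lesssim\tau$, these terms are of three kinds.

- Interior terms in $p,\psi,w$ are $O(|p|_1+|\psi|_3+|w|_2)$.
- Boundary terms in $p,\psi,w$ are bounded by a constant times $\tau^{1/2}|p(b)|$, $\tau^{5/2-j}|\psi^{(j)}(b)|$ with $j\le2$, or $\tau^{3/2-j}|w^{(j)}(b)|$ with $j\le1$. By (6), they obey the same bound as the interior terms.
- Terms in $\eta$ are $O(\rho\tau^{3/2}|\eta|)$, except for $i\tau^{5/2}\gamma\xi_1\eta/\rho$.

Every term is thus controlled by the left side of (9), and Lemma 1 applies. ∎

## 4. The linear problem in the layer

**Proposition 6.** *Let $m\ge0$ and $\lambda\in\Lambda$. For each $Y=(f,k)\in\mathbf Y_m$ there is a unique $z=S_\lambda Y\in\mathbf X_m$ satisfying (4) and $\mathcal L_\lambda z=Y$. The norm of $S_\lambda:\mathbf Y_m\to\mathbf X_m$ is locally bounded in $\lambda$, and $(\lambda,Y)\mapsto S_\lambda Y$ is continuous.*

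*Proof.* We work with complex-valued functions. Real data then give real solutions by uniqueness.

*Uniqueness.* Let $z\in\mathbf X_0$ solve the homogeneous problem. We have $p\in L^r(\mathbb R^2;H^1(I))$, $u\in L^r(\mathbb R^2;H^2(I)^3)$ and $\nabla_\parallel\eta\in L^r$. Since $L^r\subset L^1+L^2$, their Fourier transforms are locally integrable functions. So is $\hat\eta$ away from the origin. Proposition 4 therefore applies at almost every $\xi$ and shows that $p$, $u$ and $\nabla_\parallel\eta$ vanish. As $\eta\in L^{r^*}$, also $\eta=0$.

*Existence for $m=0$.* First suppose that $\hat f$ and $\hat k$ are smooth in $\xi$ and compactly supported in $\mathbb R^2\setminus\{0\}$. Such data are dense in $\mathbf Y_0$ because $r>1$. The $\mathsf X$-valued function
$$(p,\psi,w,\eta)(\xi)=L(\xi)^{-1}(\hat f,\tau^{1/2}\hat k,0)$$
is smooth in $(\lambda,\xi)$ and supported in a fixed compact set of nonzero frequencies. Let $z$ be the inverse Fourier transform of $(p,U(\psi,w),\eta)$. It solves the problem and depends continuously on $\lambda$ in $\mathbf X_0$. By Corollary 5 and the multiplier theorem,
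$$\|z\|_{\mathbf X_0}\asymp\big\|(BL^{-1})(D)(f,\tau(D)^{1/2}k,0)\big\|_{L^r(\mathbb R^2;\mathsf K)}\lesssim\|Y\|_{\mathbf Y_0},$$
locally uniformly in $\lambda$. By density, existence, this bound and joint continuity extend to all of $\mathbf Y_0$.

*From $m$ to $m+1$.* Let $Y\in\mathbf Y_{m+1}$ and $z=S_\lambda Y\in\mathbf X_m$. By uniqueness, $S_\lambda$ commutes with horizontal translations. Taking difference quotients gives $\partial_jz=S_\lambda\partial_jY\in\mathbf X_m$ for $j=1,2$. In particular, $\eta\in\tilde H^{m+7/2,r}$. The equations
$$
\begin{aligned}
\partial_3u_3&=-\partial_1u_1-\partial_2u_2,\\
\partial_3p&=f_3+\mu\Delta u_3+\gamma\partial_1u_3,\\
\mu\partial_3^2u_j&=\partial_j(p+\mathfrak g\eta)-\mu\Delta_\parallel u_j-\gamma\partial_1u_j-f_j\qquad(j=1,2)
\end{aligned}
$$
then give, in turn, $u_3\in E^{m+3}$, $p\in E^{m+2}$ and $u_1,u_2\in E^{m+3}$. They express the new derivatives through $f$, $S_\lambda Y$ and $S_\lambda\partial_jY$, with coefficients continuous in $\lambda$. So the bound and the joint continuity also pass to level $m+1$. ∎

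## 5. The nonlinear terms

From now on write $\|z\|_m=\|z\|_{\mathbf X_m}$, and note that $\|z\|_{s-1}\le\|z\|_s$. Put $d=(\mathcal T,\mathcal F)$. Write (3) as
$$\mathcal L_\lambda z+Q_\lambda(z)=G(d,z),$$
where $G(d,z)$ is the pair of right-hand sides.

**Lemma 7.** *There is $\delta_0\in(0,1]$, independent of $\lambda$, such that $|\partial_3Z|\le\frac12$ whenever $\|z\|_{s-1}\le\delta_0$, and the following hold.*

*(a) Let $m\in\{s-1,s\}$. The map $(\lambda,z)\mapsto Q_\lambda(z)\in\mathbf Y_m$ is continuous on $\Lambda\times\{\|z\|_m\le\delta_0\}$, and $Q_\lambda(0)=0$. On this ball,*
$$\|Q_\lambda(z)-Q_\lambda(\tilde z)\|_{\mathbf Y_m}\lesssim(1+|\lambda|)(\|z\|_m+\|\tilde z\|_m)\|z-\tilde z\|_m.$$

*(b) Let $\mathcal B$ be the closed ball of radius $\delta_0$ in $\mathbf X_{s-1}$. The map $G:\mathbf W_s\times\mathcal B\to\mathbf Y_s$ is continuous, and*
$$\|G(d,z)\|_{\mathbf Y_s}\lesssim\|d\|_{\mathbf W_s},\qquad
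\|G(d,z)-G(d,\tilde z)\|_{\mathbf Y_{s-1}}\lesssim\|d\|_{\mathbf W_s}\|z-\tilde z\|_{s-1}.$$

*Proof.* For $m\in\{s-1,s\}$, Lemma 3 shows that $\eta\mapsto\nabla Z$ is bounded into $A^{m+2}$. Since $m\ge1$, this is a Banach algebra embedded in $L^\infty$. In particular, $|\partial_3Z|\le\frac12$ if $\delta_0$ is small.

(a) For small $\eta$, the functions $J^{-1}$ and $(1+|\nabla_\parallel Z|^2)^{-1/2}$ are given by convergent power series in $A^{m+2}$. The entries of $M$, $M^{-1}$ and $\mathcal A$ are polynomials in $\nabla Z$ and $J^{-1}$. By Lemmas 2 and 3, the following therefore depend smoothly on $z$ near $0\in\mathbf X_m$:
$$
\tilde u\in E^{m+2},\qquad u-\gamma Me_1\in A^{m+2},\qquad \mathbb D_{\mathcal A}\tilde u\in E^{m+1},\qquad
\nabla_\parallel\cdot\frac{\nabla_\parallel Z}{(1+|\nabla_\parallel Z|^2)^{1/2}}\in E^{m+1}.
$$
The trace of the last expression is $\mathscr H(\eta)$. The same two lemmas now show that the left side of (3) is a smooth map into $\mathbf Y_m$.

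This map vanishes at $0$. Its derivative there is (5), because $M$ and $\mathcal A$ equal the identity when $\eta=0$. Hence $Q_\lambda(0)=0$ and $DQ_\lambda(0)=0$. Finally, $Q_\lambda$ is affine in $\lambda$, so its second derivative is $O(1+|\lambda|)$ on a ball independent of $\lambda$. The mean value theorem gives the estimate.

(b) We claim that, for $0\le j\le s+1$ and $z,\tilde z\in\mathcal B$,
$$
\|F\circ\mathfrak F_\eta\|_{E^j}\lesssim\|F\|_{H^j_{r,2}},\qquad
\|F\circ\mathfrak F_\eta-F\circ\mathfrak F_{\tilde\eta}\|_{E^j}\lesssim\|F\|_{H^{j+1}_{r,2}}\|z-\tilde z\|_{s-1}.\tag{14}
$$
For $j=0$, the first bound follows by changing variables on each vertical line, since $J\ge\frac12$. By density we may now assume $F\in C_c^\infty(\mathbb R^3)$. The first bound follows by induction on $j$ from Lemma 2 and the chain rule
$$\partial_i(F\circ\mathfrak F_\eta)=(\partial_iF)\circ\mathfrak F_\eta+\partial_iZ\,(\partial_3F)\circ\mathfrak F_\eta.$$
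The second follows from the first, Lemma 2, and the identity
$$F\circ\mathfrak F_\eta-F\circ\mathfrak F_{\tilde\eta}=\mathcal E(\eta-\tilde\eta)\int_0^1(\partial_3F)\circ\mathfrak F_{t\eta+(1-t)\tilde\eta}\,dt.$$

For $F\in C_c^\infty$, the second bound shows that $z\mapsto F\circ\mathfrak F_\eta\in E^j$ is continuous on $\mathcal B$. The first bound and density then give joint continuity on $H^j_{r,2}(\mathbb R^3)\times\mathcal B$.

The remaining factors in $G$ are $JM^{-t}=(\nabla\mathfrak F_\eta)^t$ and $M^te_3$. Both are affine in $\nabla Z\in A^{s+1}$. So (b) follows from (14), this joint continuity, and Lemmas 2 and 3. ∎

## 6. Proof of the theorem

### Part (i)

By Proposition 6, a point $z$ with $\|z\|_s\le\delta_0$ solves (3)–(4) if and only if it is a fixed point of
$$\Phi(z)=S_\lambda\big(G(d,z)-Q_\lambda(z)\big).$$

The bounds on $S_\lambda$ are uniform for $|\gamma|\le\Gamma$ and locally uniform in $\mathbf a$. A locally bounded function has a continuous majorant, by a partition of unity. Lemma 7 therefore gives a continuous function $C=C(\mathbf a)\ge1$ such that
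$$
\begin{aligned}
\|S_\lambda(Q_\lambda(z)-Q_\lambda(\tilde z))\|_m&\le C\delta\|z-\tilde z\|_m\qquad(m=s-1,s),\\
\|S_\lambda G(d,z)\|_s&\le C\|d\|_{\mathbf W_s},\\
\|S_\lambda(G(d,z)-G(d,\tilde z))\|_{s-1}&\le C\|d\|_{\mathbf W_s}\|z-\tilde z\|_{s-1}
\end{aligned}
$$
whenever $|\gamma|\le\Gamma$ and $\|z\|_s,\|\tilde z\|_s\le\delta\le\delta_0$. Define
$$\delta(\mathbf a)=\min\Big\{\delta_0,\frac1{4C(\mathbf a)}\Big\},\qquad\varepsilon(\mathbf a)=\frac{\delta(\mathbf a)}{4C(\mathbf a)}.$$
For $(\lambda,d)\in W$ and $z,\tilde z\in V(\mathbf a)$ we obtain
$$\|\Phi(z)\|_s\le\tfrac12\delta(\mathbf a),\qquad\|\Phi(z)-\Phi(\tilde z)\|_{s-1}\le\tfrac12\|z-\tilde z\|_{s-1},\tag{15}$$
$$\|\Phi(z)-\Phi(\tilde z)\|_s\le\tfrac14\|z-\tilde z\|_s+\|S_\lambda(G(d,z)-G(d,\tilde z))\|_s.\tag{16}$$

*Uniqueness* in $V(\mathbf a)$ follows from (15).

*Existence.* By (15), the iterates $z_n=\Phi^n(0)$ satisfy $\|z_n\|_s\le\delta(\mathbf a)/2$ and converge in $\mathbf X_{s-1}$. By Lemma 7(b), $G(d,z_n)$ then converges in $\mathbf Y_s$. So (16) shows that the finite number $K=\limsup_{n,n'\to\infty}\|z_n-z_{n'}\|_s$ satisfies $K\le K/4$. Thus $z_n$ converges in $\mathbf X_s$ to a fixed point $z$ with $\|z\|_s\le\delta(\mathbf a)/2$.

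*Continuity.* Let $(\lambda_n,d_n)\to(\lambda,d)$ in $W$. Denote the corresponding maps by $\Phi_n,\Phi$ and their fixed points by $z_n,z$. Since $\delta$ is continuous, $z\in V(\mathbf a_n)$ for large $n$. By Proposition 6 and Lemma 7, $\Phi_n(z)\to\Phi(z)=z$ in $\mathbf X_s$. Hence (15) gives
$$\|z_n-z\|_{s-1}\le2\|\Phi_n(z)-z\|_{s-1}\to0.$$
By Lemma 7(b), both $G(d_n,z_n)$ and $G(d_n,z)$ now tend to $G(d,z)$ in $\mathbf Y_s$. So (16) gives
$$\tfrac34\|z_n-z\|_s\le\|S_{\lambda_n}(G(d_n,z_n)-G(d_n,z))\|_s+\|\Phi_n(z)-z\|_s\to0.$$

### Part (ii)

For $j=1,2$, let $f_j=\int_0^bu_j\,dy\in W^{1,r}(\mathbb R^2)\subset L^{r^*}$. Integrating $\nabla\cdot u=0$ in $y$ and using (4) gives
$$\gamma\partial_1\eta=\partial_1f_1+\partial_2f_2.$$
Hence $\gamma\mathcal R_1\eta-\mathcal R_1f_1-\mathcal R_2f_2$ has Fourier transform supported at the origin. It is a polynomial lying in $L^{r^*}$, so it vanishes. Thus
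$$\gamma\mathcal R_1\eta=\mathcal R_1f_1+\mathcal R_2f_2.$$
The right side is a bounded linear function of $u$ with values in $L^r$. So (ii) follows from (i).

### Part (iii)

Since $r<2$ and $I$ is bounded, Sobolev's embedding gives
$$E^m\hookrightarrow W^{m,r}(\Omega)\hookrightarrow C_0^j(\overline\Omega)\qquad\text{if }m-j>3/r.$$
Apply this, with $m-j=\lfloor3/r\rfloor+1$, to $p\in E^{s+1}$, to $u\in E^{s+2}$, and to the first summand of $Z$, which lies in $E^{s+3}$. The second summand lies in every $C_0^j$ by Lemma 3. Thus $p\in C_0^{\ell+2}$, $u\in C_0^{\ell+3}$, and both $Z$ and $\eta=Z|_{y=b}$ are of class $C_0^{\ell+4}$, with the corresponding bounds.

If $z\in V(\mathbf a)$, then $J\ge\frac12$. So $y\mapsto y+Z(x,y)$ is an increasing bijection from $[0,b]$ onto $[0,b+\eta(x)]$. Hence $\mathfrak F_\eta$ is a bijection of the closed domains with Jacobian at least $\frac12$. The inverse function theorem and the interior smoothness of $Z$ complete the proof of (iii).

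### Part (iv)

Sobolev's embedding on horizontal slabs shows that $\mathcal T$ and $\mathcal F$ are continuous. By (iii), every term in (3)–(4) is then continuous, so the equations hold pointwise.

Put $q=p\circ\mathfrak F_\eta^{-1}\in C^{\ell+2}$ and $v=(M^{-1}u)\circ\mathfrak F_\eta^{-1}\in C^{\ell+3}$. The chain rule and the identity $\sum_i\partial_iM_{ij}=0$ give
$$
JM^{-t}(\nabla q)\circ\mathfrak F_\eta=\nabla p,\qquad
(\nabla v)\circ\mathfrak F_\eta=\nabla\tilde u\,\mathcal A^t,\qquad
J(\nabla\cdot v)\circ\mathfrak F_\eta=\nabla\cdot\big(M(v\circ\mathfrak F_\eta)\big).
$$
The last formula gives $\nabla\cdot v=0$, and it applies equally to each row of $\mathbb Dv$. It follows that the momentum equation of (1), composed with $\mathfrak F_\eta$ and multiplied by the invertible matrix $JM^{-t}$, is the first equation of (3).

At $y=b$ we have $M^te_3=\mathcal N$ and $u_3=(v\circ\mathfrak F_\eta)\cdot\mathcal N$. At $y=0$ we have $v=0$. So the boundary conditions of (1) hold as well. ∎
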